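\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gED}{\mathrm{gED}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\xt}[2]{\begin{scope}[shift={(#1,#2)}]
\draw[gray,fill=gray!25] (0,0) rectangle (1,1);
\draw[very thick] (.5,0) arc (0:90:.5) (.5,1) arc (180:270:.5);\end{scope}}
\newcommand{\yt}[2]{\begin{scope}[shift={(#1,#2)}]
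\draw[gray] (0,0) rectangle (1,1);
\draw[very thick] (0,.5) arc (270:360:.5) (1,.5) arc (90:180:.5);\end{scope}}

\title{\textbf{Real Critical Points on Determinantal Varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that the generic Euclidean distance degree of a determinantal variety is attained over the real numbers. For general, symmetric and Hankel matrices of every size, there are weights and data for which all complex critical points of weighted low-rank approximation are real, in all ranks at once. For general matrices we index these points by loop configurations, find their Morse indices, and count the local minima by a determinant of Delannoy numbers.
\end{abstract}

\section{Introduction}

The Euclidean distance degree (ED degree \cite{DHOST}) counts the complex critical points of a nearest point problem on an algebraic variety. It bounds the number of real critical points, which are the ones that matter in optimization. We prove that this bound is sharp for weighted approximation by matrices of low rank.

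Suppose that the nine products $s_it_j$ of six unknown real numbers have been measured with varying accuracy, and that the results are $u_{ij}$. Weighted least squares asks us to
\begin{equation}\label{eq:33}
\text{minimize}\quad \sum_{i=1}^3\sum_{j=1}^3\lambda_{ij}\,(s_it_j-u_{ij})^2 .
\end{equation}
For generic weights and data there are $39$ complex critical matrices $(s_it_j)$ of rank one \cite[Example 7.10]{DHOST}. Ottaviani, Spaenlehauer and Sturmfels \cite[\S 1]{OSS} found an instance in which $19$ are real and $7$ are local minima. This answered a question of Rey \cite{Rey}, who had asked whether an $m\times n$ problem has at most $\min(m,n)$ local minima. Further experiments appear in \cite{TKB}. We shall see that all $39$ can be real, with $13$ local minima among them.

In general, fix integers $0\le r\le m\le n$, a real $m\times n$ matrix $U=(u_{ij})$, and positive weights $\Lambda=(\lambda_{ij})$. The \emph{weighted low-rank approximation} problem is to
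\begin{equation}\label{eq:opt}
\text{minimize}\quad L(X)=\sum_{i=1}^m\sum_{j=1}^n\lambda_{ij}\,(x_{ij}-u_{ij})^2\quad\text{subject to}\quad \operatorname{rank}(X)\le r.
\end{equation}
Its \emph{critical points} are those of $L$ on the manifold of complex matrices of rank exactly $r$. Their number for generic $\Lambda$ and $U$ is the \emph{generic ED degree}, denoted $\gED(m,n,r)$. Nondegenerate critical points survive perturbations, so no instance has more of them than that. We use the same terms when $X$ and $U$ are required to be symmetric or Hankel. For $r=1$ the three models are toric: they are the cones over the Segre variety, the quadratic Veronese variety and the rational normal curve.

Our main result involves the Delannoy numbers $\Delta(a,b)=\sum_k\binom ak\binom bk2^k$.

\begin{theorem}\label{thm:main}
For all $m\le n$ there are positive weights and positive data such that, for every $r$, problem \eqref{eq:opt} has exactly $\gED(m,n,r)$ complex critical points, and all of them are real and nondegenerate. The number of local minima among them is
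\begin{equation}\label{eq:minima}
2^{-\binom r2}\cdot\det\bigl(\Delta(m-i,\,n-j)\bigr)_{1\le i,j\le r}.
\end{equation}
For symmetric matrices and for Hankel matrices, of any size, the generic ED degree is likewise attained by real nondegenerate critical points, in all ranks at once.
\end{theorem}

For general matrices we can describe each critical point. We take $\lambda_{ij}=1/u_{ij}^2$, so that $L$ is the sum of the squared relative errors. List the entries of $U$ row by row as $u_1,u_2,\ldots,u_{mn}$. We say that a statement holds for \emph{steep} data if it holds whenever each $|u_t|$ exceeds a suitable positive threshold that depends on $u_1,\ldots,u_{t-1}$.

A \emph{tiling} $T$ fills each cell of the $m\times n$ grid with one of the two tiles in Figure~\ref{fig:tiles}. The two strands of an \emph{$x$-tile} join left to bottom and top to right. Those of a \emph{$y$-tile} join left to top and bottom to right. The strands link up to form closed \emph{loops}, and \emph{paths} with ends on the boundary. We call $T$ \emph{admissible} if no path has both ends on the same side of the rectangle. Its \emph{rank} is the number of paths from the left side to the bottom side, and $|T|$ is its number of $x$-tiles. A strand in cell $(i,j)$ carries the sign of $u_{ij}$. A loop is \emph{even} if it contains an even number of negative strands.

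\begin{theorem}\label{thm:loops}
Let $U$ be steep and $\lambda_{ij}=1/u_{ij}^2$. The complex critical points of \eqref{eq:opt} are nondegenerate, and they are in bijection with the admissible tilings of rank $r$ in which each loop is labeled $+$ or $-$. Their number is
\begin{equation}\label{eq:count}
\gED(m,n,r)\;=\sum_{T\text{ admissible of rank }r}2^{\#\mathrm{loops}(T)} .
\end{equation}
A critical point is real if and only if all loops of its tiling $T$ are even. In that case its Morse index is
\begin{equation}\label{eq:index}
\tfrac12\bigl(\,r(m+n-r)-|T|-\ell_++\ell_-\bigr),
\end{equation}
where $\ell_\pm$ is the number of loops labeled $\pm$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7]
\xt{0}{.5}\node at (.5,0) {$x$};
\yt{1.5}{.5}\node at (2,0) {$y$};
\xt{4.5}{1}\xt{5.5}{1}\xt{4.5}{0}\yt{5.5}{0}
\yt{7.5}{1}\xt{8.5}{1}\xt{7.5}{0}\xt{8.5}{0}
\yt{10.5}{1}\xt{11.5}{1}\xt{10.5}{0}\yt{11.5}{0}
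\yt{13.5}{1}\xt{14.5}{1}\yt{13.5}{0}\yt{14.5}{0}
\yt{16.5}{1}\yt{17.5}{1}\xt{16.5}{0}\yt{17.5}{0}
\end{tikzpicture}
\caption{The two tiles, and the five admissible $2\times2$ tilings of rank one.\label{fig:tiles}}
\end{figure}

Our starting point is the work of Helmer and Sturmfels \cite{HS}, who determined the generic ED degree of all projective toric varieties and used it to bound the number of local minima. In their examples, $8$ of $16$ and $14$ of $36$ critical points are real. Kozhasov \cite{Koz} proved that all eigenvectors of a symmetric tensor can be real. That result concerns the Frobenius norm, which for matrices is the classical case of the singular value decomposition, with only $\binom mr$ critical points. Lower bounds in rank one that hold for every inner product are given in \cite{KMQS}. For matrix completion, instances with about $2^{n-2r}$ spurious local minima were constructed in \cite{YZLS}. For $m=n=2r$, the number \eqref{eq:minima} is exponential in $n^2$.

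The connection between conormal varieties of Grassmannian Schubert varieties, link patterns, and tilings with weight $2$ per loop is due to Knutson and Zinn-Justin \cite{KZ,ZJ}. The complex count \eqref{eq:count} belongs to their circle of ideas, although we prove it from scratch. Our contribution is the control of reality and of Morse indices. Producing real solutions by successive degenerations is a standard strategy in real enumerative geometry \cite{RTV,Sot}. The difficulty here is that each loop requires a square root, and exponentially many radicands must be positive at the same time.

\begin{example}
Let $m=n=2$, $r=1$ and $\kappa=u_{11}u_{22}/(u_{12}u_{21})$. In the unknowns $z_{ij}=x_{ij}/u_{ij}$, we minimize $\sum(z_{ij}-1)^2$ subject to $\kappa z_{11}z_{22}=z_{12}z_{21}$. Let $\tau_\pm$ be the roots of $\tau^2-\tau+\kappa/(\kappa-1)^2$. The six critical points $(z_{ij})$ are
\[
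\begin{pmatrix}\tau_\pm&\frac{\kappa}{\kappa-1}\\[2pt] \frac{\kappa}{\kappa-1}&\tau_\mp\end{pmatrix},\qquad
\frac{1\pm\sqrt\kappa}{1+\kappa}\begin{pmatrix}1&\pm\sqrt\kappa\\ \pm\sqrt\kappa&1\end{pmatrix},\qquad
\begin{pmatrix}\frac1{1-\kappa}&\tau_\pm\\[2pt] \tau_\mp&\frac1{1-\kappa}\end{pmatrix}.
\]
All six are real for $\kappa>3+2\sqrt2$. As $|\kappa|\to\infty$, they converge to the $0/1$ matrices that mark the $x$-tiles in Figure~\ref{fig:tiles}. The middle pair belongs to the tiling with a loop. It is real precisely when $\kappa>0$, that is, when the loop is even. \hfill$\diamondsuit$
\end{example}

Section~\ref{sec:local} studies the effect of one new matrix entry on one critical point. In Section~\ref{sec:global} we iterate this step and prove Theorem~\ref{thm:loops}. Section~\ref{sec:structured} treats symmetric and Hankel matrices. In Section~\ref{sec:counts} we derive \eqref{eq:minima}, which completes the proof of Theorem~\ref{thm:main}, and we find the growth rate of the maximal number of real critical points.

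\section{Conormal Orbits and Link Patterns}\label{sec:local}

Set $N=m+n$ and $D=mn$. We write $e_1,\ldots,e_N$ for the standard basis of $\CC^N$ and $E_{ab}$ for the matrix units. The cotangent bundle of the Grassmannian $\mathrm{Gr}(n,N)$ is the $2D$-dimensional symplectic manifold
\[
\cT=\{(V,M)\in \mathrm{Gr}(n,N)\times\mathfrak{gl}_N\;:\;\operatorname{im}M\subseteq V\subseteq\ker M\}.
\]
The covector $M$ takes the value $\tr(M\xi)$ on the tangent vector $\xi\cdot V$, for $\xi\in\mathfrak{gl}_N$. The group $GL_N$ acts by $g\cdot(V,M)=(gV,gMg^{-1})$, and $M$ is the moment map. Hence, for any linear subspace $\mathfrak s\subseteq\mathfrak{gl}_N$, the Zariski tangent space at a point $p$ of the scheme $\{\tr(M\xi)=0\text{ for }\xi\in\mathfrak s\}$ is the symplectic orthogonal of $\mathfrak s\cdot p$. Its dimension is
\begin{equation}\label{eq:tangent}
2D-\dim(\mathfrak s\cdot p).
\end{equation}

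Let $B$ be the group of invertible upper triangular matrices, $\fb$ its Lie algebra, and $B_+$ the subgroup of real matrices with positive diagonal. For $\mathfrak s=\fb$ we obtain the scheme
\[
\cN=\{(V,M)\in\cT: M\text{ is strictly upper triangular}\}.
\]
As a set, this is the union of the conormal bundles of the $B$-orbits on $\mathrm{Gr}(n,N)$.

\begin{definition}
A \emph{word} $w$ is a string of $n$ opening and $m$ closing parentheses. We match parentheses in the usual way, and some may remain unmatched. A matched pair of positions $a<b$ is an \emph{arc}. The arcs form the \emph{link pattern} of $w$. Given nonzero weights $\omega_{ab}$ on the arcs, we set
\[
V_w=\operatorname{span}(e_a: a\text{ is opening}),\qquad M_w=-\!\!\sum_{\text{arcs }(a,b)}\!\!\omega_{ab}E_{ab},\qquad p_w(\omega)=(V_w,M_w)\in\cN .
\]
The orbit $O_w=B\cdot p_w(\omega)$ does not depend on $\omega$. For real weights, the points of $B_+\cdot p_w(\omega)$ are said to have \emph{type} $(w,\omega)$. This notion depends only on the signs of the weights.
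\end{definition}

\begin{lemma}\label{lem:open}
The orbit $O_w$ is open in $\cN$, and $\cN$ is smooth of dimension $D$ along it. All real points of $\cN$ near a point of type $(w,\omega)$ have that type.
\end{lemma}

\begin{proof}
Let $p=p_w(\omega)$. The conormal space of $B\cdot V_w$ at $V_w$ is spanned by the $E_{ab}$ with $a<b$, $a$ opening and $b$ closing. For such a pair, either $a$ is matched to some $b'\le b$, or $b$ is matched to some $a'\ge a$. Accordingly, $E_{b'b}$ or $E_{aa'}$ lies in $\fb$, preserves $V_w$, and has a nonzero multiple of $E_{ab}$ as its commutator with $M_w$. So $\fb\cdot p$ contains the conormal space, and it projects onto the tangent space of $B\cdot V_w$. This gives $\dim O_w\ge D$. By \eqref{eq:tangent}, the tangent space of $\cN$ at $p$ has dimension at most $D$, and the first claim follows. The second holds because the orbit map from $B_+$ to the real locus of $O_w$ is a submersion.
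\end{proof}

For the rest of this section we fix a position $c<N$. The \emph{block} of a matrix is its $2\times2$ submatrix in rows and columns $c,c+1$. We write $\overline M$ for the block of $M$, and $f$ for the function $M_{c+1,c}$ on $\cT$. Let $g(z)=g_c(z)$ agree with the identity matrix except in its block, which is
\begin{equation}\label{eq:g}
\begin{pmatrix}0&1\\-1&z\end{pmatrix}
=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&-z\\0&1\end{pmatrix}
=\begin{pmatrix}1/z&1\\0&z\end{pmatrix}\begin{pmatrix}1&0\\-1/z&1\end{pmatrix}.
\end{equation}
We write $\left(\begin{smallmatrix}h_1&h_3\\0&h_2\end{smallmatrix}\right)$ for the block of an element $h\in B$. The first factorization shows that
\begin{equation}\label{eq:commute}
g\bigl((h_1z+h_3)/h_2\bigr)\cdot h\;=\;h'\cdot g(z),
\end{equation}
where $h'\in B$ has the same diagonal as $h$, with $h_1$ and $h_2$ exchanged. For real $u\ne0$ we define
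\[
R_u:\cT\to\cT,\qquad q\mapsto g(z)\cdot q,\qquad\text{where }\;z=u-u^2f(q).
\]
This is an automorphism, since conjugation by $1-zE_{c,c+1}$ preserves $f$. In Section~\ref{sec:global}, applying $R_u$ will amount to appending the entry $u$ to the data matrix.

We wish to solve $R_u(q)\in\cN$. Let $\fr\subset\fb$ consist of the matrices whose block is scalar, and let $Z$ be the scheme defined by $\mathfrak s=\fr$. Its equations say that $M$ is strictly upper triangular outside its block and that $\tr\overline M=0$. Every $g(z)$ preserves $Z$. Hence $R_u^{-1}(\cN)$ is the subscheme of $Z$ given by
\begin{equation}\label{eq:kernel}
\overline M\cdot(z,1)^T=0,\qquad z=u-u^2f .
\end{equation}

To describe $Z$ near $p_w=p_w(\omega)$, we look at the letters of $w$ in positions $c$ and $c+1$. In \emph{case 0} they are equal and both unmatched. In \emph{case IV} they form an arc, of weight $\alpha$, and we set $\gamma(\tau)=(1+\tau E_{c+1,c})\cdot p_w$. In the three remaining cases, let $a$ and $b$ be the partners of $c$ and $c+1$, and let $\alpha$ and $\beta$ be the weights of these two arcs. An absent arc has weight $0$. We define a curve $\gamma(\tau)$ through $p_w$ by the following table.
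\[
\begin{array}{c|c|c|c|c|c}
\text{case}&\text{letters}&\gamma(\tau)&v_c&v_b&\text{weight of }\{a,b\}\\ \hline
\text{I}&\texttt{)(}&(V_w,\;M_w+\tau E_{c+1,c})&e_{c+1}-\frac\alpha\tau e_a&e_b+\frac\beta\tau e_c&\alpha\beta/\tau\\[3pt]
\text{II}&\texttt{((}\,,\ \beta\ne0&(1+\frac\tau\beta E_{bc})\cdot p_w&e_{c+1}&e_b+\frac\beta\tau e_c&\alpha\tau/\beta\\[3pt]
\text{III}&\texttt{))}\,,\ \alpha\ne0&(1-\frac\tau\alpha E_{c+1,a})\cdot p_w&e_{c+1}-\frac\alpha\tau e_a&e_b&\beta\tau/\alpha
\end{array}
\]
All four curves lie in $Z$. For II and III this uses that $b<a$ when both partners exist. The block of $\gamma(\tau)$ is $\tau\,(0,1)^T(1,0)$ in cases I--III, and it is $\alpha\,(1,\tau)^T(\tau,-1)$ in case IV.

Let $w'$ be the word obtained from $w$ by exchanging the letters in positions $c,c+1$ (case I), $c+1,b$ (case II), or $a,c$ (case III). In case IV we set $w'=w$. In every case, the link pattern of $w'$ arises by joining the two strands that end at $c$ and $c+1$ and then creating a new arc $(c,c+1)$.

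\begin{lemma}\label{lem:Z}
{\rm (a)} In cases I--III and for $\tau\ne0$, there is a unipotent $h\in B$ with $g(0)\cdot\gamma(\tau)=h\cdot p_{w'}(\omega')$. The arc $(c,c+1)$ has weight $\tau$, the arc $\{a,b\}$ (if present) has the weight in the table, and the other arcs keep their weights. If $\omega$ and $\tau$ are real then so is $h$.

{\rm (b)} In case 0, the schemes $Z$ and $\cN$ agree near $O_w$. In the other cases, $Z$ is smooth of dimension $D+1$ along $O_w$. If $\Sigma\subset B$ is a small $D$-dimensional submanifold that maps isomorphically onto an open subset of $O_w$, then $(h,\tau)\mapsto h\cdot\gamma(\tau)$, for $h\in\Sigma$ and $\tau$ near $0$, is a chart of $Z$.
\end{lemma}

\begin{proof}
(a) Take $v_c$ and $v_b$ from the table, put $v_{c+1}=-e_c$, and put $v_i=e_i$ for all other $i$. Then $\gamma(\tau)$, written in the basis $v_1,\ldots,v_N$, equals $p_{w'}(\omega')$. To see this, note that the matrix of $\gamma(\tau)$ acts by
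\[
\begin{array}{llll}
\text{I}:& e_c\mapsto \tau e_{c+1}-\alpha e_a,& e_b\mapsto-\beta e_{c+1},\\[2pt]
\text{II}:& e_c\mapsto \tau e_{c+1},& e_b\mapsto-\beta e_{c+1},& e_a\mapsto-\alpha(e_c+\frac\tau\beta e_b),\\[2pt]
\text{III}:& e_c\mapsto \tau e_{c+1}-\alpha e_a,& e_{c+1}\mapsto-\beta e_b,& e_a\mapsto-\frac{\beta\tau}\alpha e_b,
\end{array}
\]
and like $M_w$ on the other $e_i$. The matrix $h$ with columns $g(0)v_i$ is upper unitriangular.

(b) By $B$-invariance we may work at $p_w$. The subspace $\fr$ has codimension two in $\fb$. In cases I--III, the stabilizer of $p_w$ in $\fb$ contains $E_{cc}+E_{aa}$, or $E_{cc}$ if $c$ is unmatched. In case IV it contains $E_{c,c+1}$. These matrices are not in $\fr$, so $\dim(\fr\cdot p_w)\ge D-1$. By \eqref{eq:tangent}, the tangent space of $Z$ has dimension at most $D+1$. The map $(h,\tau)\mapsto h\cdot\gamma(\tau)$ is an immersion into $Z$, because $\gamma'(0)$ is not tangent to $\cN$. It is therefore a chart. In case 0 the stabilizer contains both $E_{cc}$ and $E_{c,c+1}$, so the tangent space of $Z$ has dimension $D$.
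\end{proof}

We can now state the basic step. Write $\eps=1/|u|$ and $\sigma=\operatorname{sign}(u)$.

\begin{proposition}\label{prop:step}
Let $\cL\subset\cT$ be a smooth $D$-dimensional variety, defined over $\RR$, that meets $\cN$ transversally at $p\in O_w$. There is a neighborhood of $p$ in which, for all small $\eps$, the points $q\in\cL$ with $R_u(q)\in\cN$ are the following:
\begin{itemize}
\item one \emph{$x$-point}, for which $\eps z\to\sigma$ and $R_u(q)\in O_w$;
\item no \emph{$y$-point} in case 0, one in cases I--III, and two in case IV, for which $\eps z\to0$ and $R_u(q)\in O_{w'}$.
\end{itemize}
They converge to $p$ as $\eps\to0$, and $R_u(\cL)$ meets $\cN$ transversally at each $R_u(q)$.

Suppose that $p$ has type $(w,\omega)$. In case IV with $\sigma\alpha<0$, the two $y$-points are not real. All other points $q$ are real, and $R_u(q)$ has the following type. For the $x$-point, each weight is multiplied by $\sigma$ once for each end that its arc has in $\{c,c+1\}$. For a $y$-point, the arc $(c,c+1)$ gets the sign $\sigma$, the arc $\{a,b\}$ gets the sign of $\sigma\alpha\beta$, and the other signs are unchanged.
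\end{proposition}

\begin{proof}
In case 0, the scheme $\cL\cap Z$ is the reduced point $p$. It solves \eqref{eq:kernel} with $z=u$. In the other cases, Lemma~\ref{lem:Z}(b) and transversality show that $\cL\cap Z$ is a smooth curve $q(\tau)=h(\tau)\cdot\gamma(\tau)$, with $h(\tau)\in B$ analytic and $q(0)=p$. If $p$ has type $(w,\omega)$ then we take $\Sigma$ to be defined over $\RR$. In that situation $q(\tau)$ is real exactly for real $\tau$, and then $h(\tau)\in B_+$.

In cases I--III, the block of $q(\tau)$ is $\tau A\cdot(C,1)^T(1,-C)$, where $A=h_2/h_1$ and $C=h_3/h_2$ are analytic in $\tau$. Thus \eqref{eq:kernel} reads $\tau(z-C)=0$, or
\[
\tau\cdot(\tau A-\sigma\eps+\eps^2C)=0 .
\]
In a small fixed disc this has two roots, both simple. The root $\tau=0$ has $z=u$ and is the $x$-point. The root $\tau\sim\sigma\eps/A(0)$ has $z=C$ and is the $y$-point. In the real situation it is real and has sign $\sigma$. By \eqref{eq:commute}, it satisfies $R_u(q)=h'g(0)\cdot\gamma(\tau)$. Lemma~\ref{lem:Z}(a) now gives its orbit and its type.

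In case IV, the block of $q(\tau)$ is $A\cdot(C,\tau)^T(\tau,-C)$, where now $A=\alpha h_2/h_1$ and $C=(h_1+h_3\tau)/h_2$. Neither vanishes at $\tau=0$. Thus \eqref{eq:kernel} reads $\tau z=C$, or
\begin{equation}\label{eq:cubic}
A\tau^3-\sigma\eps\tau+\eps^2C=0 .
\end{equation}
By Rouch\'e's theorem there are three roots in a small fixed disc. Rescaling $\tau$ by $\eps$ and by $\sqrt\eps$, and applying the implicit function theorem, we find that they are simple and satisfy
\[
\tau\sim\sigma\eps\,C(0)\qquad\text{and}\qquad\tau\sim\pm\sqrt{\sigma\eps/A(0)} .
\]
The first is the $x$-point and the others are the $y$-points. In the real situation the first is real, and the others are real exactly when $\sigma\alpha>0$. At a $y$-point, the matrix $g(z)h(\tau)(1+\tau E_{c+1,c})$ lies in $B$ because $\tau z=C$. Hence $R_u(q)\in O_w$. For a real $y$-point, the diagonal of that matrix is positive outside the block, and the block has positive determinant. So no sign changes, and the arc $(c,c+1)$ has the sign of $\alpha$, which is $\sigma$.

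Finally consider the $x$-point, in any case. By the second factorization in \eqref{eq:g}, $R_u(q)$ is the image of $q'=(1-z^{-1}E_{c+1,c})\cdot q$ under an element of $B$ with diagonal $(1,\ldots,1,1/z,z,1,\ldots,1)$. Hence $q'\in\cN$. As $q'\to p$, Lemma~\ref{lem:open} shows that $q'\in O_w$, and that $q'$ has type $(w,\omega)$ if $p$ does. The rule for the signs follows, since $z$ then has sign $\sigma$.

All roots found above are simple, so the scheme $\cL\cap R_u^{-1}(\cN)$ is reduced at each $q$. This is the asserted transversality.
\end{proof}

\section{Real Solutions and Morse Indices}\label{sec:global}

Number the cells of the grid $1,\ldots,mn$ row by row. The first $t$ cells form a Young diagram. Its \emph{frontier} is the lattice path from the lower left to the upper right corner of the rectangle that separates these cells from the others. We number the edges of the frontier $1,\ldots,N$. If cell $t$ is $(i,j)$ then its left and top edges have the numbers $c$ and $c+1$, where $c=c(t)=m-i+j$. Adding the cell replaces them by its bottom and right edges.

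Set $\rho_i=e_{m+1-i}$ and $\kappa_j=(-1)^{j-1}e_{m+j}$, and let $V_0$ be the span of the $\kappa_j$. The fiber $\cL_0$ of $\cT$ over $V_0$ consists of the maps
\[
M(Y):\ \rho_i\mapsto\sum_jy_{ij}\kappa_j,\quad\kappa_j\mapsto0,\qquad\text{for }Y\in\CC^{m\times n}.
\]
Let $X$ have the entries $x_1,\ldots,x_t$ in the first $t$ cells and zeros elsewhere, and put $G_t=g_{c(t)}(x_t)\cdots g_{c(1)}(x_1)$. The matrix $g(z)^{-1}$ sends $e_c$ to $ze_c+e_{c+1}$ and $e_{c+1}$ to $-e_c$. By induction, the column of $G_t^{-1}$ indexed by the frontier edge in column $j$ is $(-1)^{j-1}(\kappa_j+\sum_ix_{ij}\rho_i)$. The column indexed by the edge in row $i$ is $(-1)^k\rho_i$, where $k$ cells of that row have been added. Up to signs and a simultaneous reordering of rows and columns, we therefore have
\begin{equation}\label{eq:blocks}
G_t\,M(Y)\,G_t^{-1}\;=\;\begin{pmatrix}Y^TX&Y^T\\-XY^TX&-XY^T\end{pmatrix}.
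\end{equation}
Just before cell $t$ is added, the two relevant columns carry the same sign $(-1)^{j-1}$, so the function $f=M_{c+1,c}$ equals $y_t$. We define $\cL_t=R_{u_t}(\cL_{t-1})$, using the position $c(t)$. With $\lambda_l=1/u_l^2$, this gives
\[
\cL_t=\bigl\{\,G_t\cdot(V_0,M(Y))\;:\;y_l=\lambda_l(u_l-x_l)\text{ for }l\le t\,\bigr\}.
\]
If $G_t\cdot(V_0,M(Y))$ lies in $\cN$ then $y_l=0$ for all $l>t$, since these entries appear below the diagonal. Let $W_t\subset\CC^t\times\CC^t$ be the set of pairs $(X,Y)$ for which this point lies in $\cN$. The entries of \eqref{eq:blocks} are homogeneous, so $W_t$ is a closed cone.

Consider a tiling of the first $t$ cells in which no path has both ends on the left side or both ends on the top side. We call it a \emph{partial tiling}. Its \emph{word} is read along the frontier. Two edges joined by a path receive matching parentheses. An edge that lies on or is joined to the left side receives a closing parenthesis, and one that lies on or is joined to the top side receives an opening parenthesis.

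\begin{proposition}\label{prop:induction}
For steep $U$, the following hold for $t=0,1,\ldots,mn$.

{\rm (a)} The only point of $W_t$ with $y_l=-\lambda_lx_l$ for all $l\le t$ is the origin.

{\rm (b)} The intersection $\cL_t\cap\cN$ is transversal, and its points correspond bijectively to the partial tilings of $t$ cells with labeled loops. Each point lies in $O_w$, where $w$ is the word of its tiling. It is real if and only if all loops are even. It then has type $(w,\omega)$, where $\omega_{ab}$ is the product of the signs of the strands on the path from $a$ to $b$.
\end{proposition}

\begin{proof}
For $t=0$ the only point is $(V_0,0)$, and its word has no arcs. Let $t\ge1$, fix $u_1,\ldots,u_{t-1}$ and the sign $\sigma$ of $u_t$, and let $\eps=1/|u_t|$ tend to $0$. On $W_t$ we use the coordinates $(X',Y',\bar x,\bar y)$, where $X'$ and $Y'$ consist of the first $t-1$ entries, $\bar x=\eps x_t$ and $\bar y=y_t/\eps$. The equations of $\cL_t$ become
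\begin{equation}\label{eq:linear}
y_l+\lambda_lx_l=\lambda_lu_l\quad(l<t),\qquad\bar x+\bar y=\sigma .
\end{equation}

Suppose that a sequence of points of $W_t$ converges in these coordinates as $\eps\to0$. We claim that the limit satisfies
\begin{equation}\label{eq:limit}
(X',Y')\in W_{t-1}\qquad\text{and}\qquad\bar x\bar y=0 .
\end{equation}
Indeed, $y_t\to0$, so the points $q=G_{t-1}\cdot(V_0,M(Y))$ converge. They lie in $Z$, and their block is $y_t\,(x_t,1)^T(1,-x_t)$. The limiting block is nilpotent and its lower left entry is zero. Hence its diagonal entries $\pm\bar x\bar y$ vanish too, and the limit of $q$ lies in $\cN$. This proves \eqref{eq:limit}.

Now assume that (a) fails, or that the solutions of \eqref{eq:linear} on $W_t$ are unbounded, along some sequence $\eps\to0$. Since $W_t$ is a cone, we can scale the offending points to norm one and pass to a convergent subsequence. The limit satisfies \eqref{eq:limit} and the homogeneous version of \eqref{eq:linear}. By (a) for $t-1$, we get $X'=Y'=0$. Moreover $\bar x+\bar y=\bar x\bar y=0$. So the limit is zero, a contradiction.

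Thus (a) holds for small $\eps$, and the points $q\in\cL_{t-1}$ with $R_{u_t}(q)\in\cN$ approach the finite set $\cL_{t-1}\cap\cN$. Proposition~\ref{prop:step} therefore lists all of them. To an $x$-point or a $y$-point near $p$ we assign the tiling of $p$, extended by an $x$-tile or a $y$-tile respectively. An $x$-tile prolongs the strands at $c$ and $c+1$, each by one piece of sign $\sigma$. A $y$-tile joins these strands by a piece of sign $\sigma$ and creates a new arc of sign $\sigma$. In case 0 it would produce a forbidden path. In case IV it closes a loop, and we give that loop opposite labels for the two $y$-points. If $p$ is real, this loop is even exactly when $\sigma\alpha>0$. These are the rules of Proposition~\ref{prop:step}. Since points near a non-real $p$ are non-real, (b) follows.
\end{proof}

We turn to the Morse indices. Consider the map $\pi_t:X\mapsto G_tV_0$ from $\RR^t$ to the real Grassmannian. Since $g(z)^{-1}g'(z)=-E_{c,c+1}$, the covector \eqref{eq:blocks} pulls back under $\pi_t$ to $-\sum_{l\le t}y_l\,dx_l$. A covector in $\cN$ with zero pullback has $Y=0$. This means that $\pi_t$ is transversal to all $B$-orbits. Hence
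\[
S_w^t=\pi_t^{-1}(B\cdot V_w)
\]
is a submanifold of $\RR^t$. Its codimension is the number of pairs $a<b$ with $a$ opening and $b$ closing. Put $L_t=\sum_{l\le t}(x_l/u_l-1)^2$. At a real point $(V,M)$ of $\cL_t\cap O_w$ we have $dL_t=2\pi_t^*M$, so $X$ is a critical point of $L_t$ on $S_w^t$. By the \emph{signature} of a quadratic form we mean the number of positive minus the number of negative eigenvalues.

\begin{proposition}\label{prop:morse}
For steep $U$, these critical points are nondegenerate. In passing from $t-1$ to $t$, the index and the signature of the Hessian change as follows.
\begin{itemize}
\item At an $x$-point, the index is unchanged and the signature grows by $1$.
\item In case IV, one of the two real $y$-points behaves like an $x$-point. We label its loop $+$. At the other, the index grows by $1$ and the signature drops by $1$.
\item At the $y$-point in cases I--III, the signature is unchanged and the index grows by $k$. Here $k=0$ in case I, and $k\ge1$ is the number of arcs of $w$ contained in the interval $[c+1,b]$ in case II, or in $[a,c]$ in case III.
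\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $t$. Let $X_0'\in S_w^{t-1}$ be the old critical point. Note that $L_t=L_{t-1}+(\eps x_t-\sigma)^2$.

For the first two items, the word stays $w$ and $\zeta=1/x_t$ tends to $0$. By \eqref{eq:g}, the part $x_t\ne0$ of $S_w^t$ is identified with the part $\zeta\ne0$ of
\[
\{(X',\zeta)\;:\;(1-\zeta E_{c+1,c})\,\pi_{t-1}(X')\in B\cdot V_w\}.
\]
By transversality, this set is a manifold near $(X_0',0)$, and $\zeta$ is a submersion on it with zero fiber $S_w^{t-1}$. The Morse lemma with a parameter gives coordinates $(v,\zeta)$ in which $L_{t-1}=Q(v)+\varphi(\zeta)$, where $Q$ is equivalent to the old Hessian. The new Hessian has one additional diagonal entry, namely
\[
\frac{d^2}{d\zeta^2}\Bigl(\varphi(\zeta)+(\eps/\zeta-\sigma)^2\Bigr)=\varphi''(\zeta)+2\eps x_t^3\,(3\eps x_t-2\sigma).
\]
At the $x$-point we have $\eps x_t\to\sigma$, so this tends to $+\infty$. At the two $y$-points of case IV we have $x_t\sim\pm\,\mathrm{const}\cdot\eps^{-1/2}$, so it tends to $+\infty$ at one and to $-\infty$ at the other.

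For the third item, counting pairs in $w$ and $w'$ gives $\dim S_{w'}^t=\dim S_w^{t-1}+2k$. We shall parametrize $S_{w'}^t$ in a way that remains smooth in the limit. Let $(a_i,b_i)$ be the $k$ arcs in the statement, with the outermost one first. For $\mu,\nu\in\RR^k$ we set
\[
\eta=\Bigl(\sum\mu_ie_{b_i}\Bigr)\Bigl(e_c+\sum\nu_ie_{a_i}\Bigr)^T\ \text{ in case II},\qquad
\eta=\Bigl(e_{c+1}+\sum\nu_ie_{b_i}\Bigr)\Bigl(\sum\mu_ie_{a_i}\Bigr)^T\ \text{ in case III},
\]
and $\eta=0$ in case I. Consider
\[
\widehat S=\{(X',h,\mu,\nu)\in\RR^{t-1}\times B_+\times\RR^k\times\RR^k\;:\;\pi_{t-1}(X')=h(1+\eta)V_w\}.
\]
Let $h(\tau)$ be as in the proof of Proposition~\ref{prop:step}. By transversality, $\widehat S$ is a manifold near $s_0=(X_0',h(0),0,0)$, and $(\mu,\nu)$ is a submersion on it. Define a smooth function $x_t$ on $\widehat S$ by $h_3/h_2$ in case I, by $(h_3-h_1\nu_1)/h_2$ in case II, and by $(h_3+h_1\nu_1)/h_2$ in case III.

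If $\mu_1\ne0$ then $\eta$ is the conjugate of $\mu_1E_{bc}$, respectively $\mu_1E_{c+1,a}$, by a unipotent element of $B_+$ that fixes $V_w$ and has the entry $-\nu_1$, respectively $\nu_1$, in position $(c,c+1)$. By \eqref{eq:commute} and Lemma~\ref{lem:Z}(a), the map $(X',x_t)$ thus sends the open set $\mu_1\ne0$ into $S_{w'}^t$. In case I it sends all of $\widehat S$ there. The new critical point is the image of a point $s_\eps$ of this open set, with $h=h(\tau)$, $\nu=0$, and $\mu=(\tau/\beta,0,\ldots,0)$ or $(-\tau/\alpha,0,\ldots,0)$. We have $s_\eps\to s_0$.

We now compute the Hessian of $L_{t-1}$ on $\widehat S$ at $s_0$. On the submanifold $\mu=0$, the projection to $S_w^{t-1}$ is a submersion, $\nu$ is free, and $L_{t-1}$ is pulled back from $S_w^{t-1}$. At the point $(X_0',h(0),0,\nu)$, variations of $h$ do not contribute to $dL_{t-1}=2\pi_{t-1}^*M$, because $M$ is conormal to $B\cdot V_w$. So there we have
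\[
dL_{t-1}=2\tr(M_w\,d\eta)=-2\sum_{i=1}^k\omega_{a_ib_i}\,\nu_i\,d\mu_i .
\]
In the directions $(v,\mu,\nu)$, where $v$ are coordinates on $S_w^{t-1}$, the Hessian is therefore
\[
\begin{pmatrix}Q&*&0\\ *&*&\Omega\\0&\Omega&0\end{pmatrix},
\]
with $Q$ the old Hessian and $\Omega$ an invertible diagonal matrix. It has $k$ more positive and $k$ more negative eigenvalues than $Q$. Near $s_0$ we have $L_t\to L_{t-1}+1$ in the $C^2$ topology. So the Hessian of $L_t$ at $s_\eps$ has at least that many eigenvalues of each sign. It is a pullback of the new Hessian on $S_{w'}^t$, which must then have at least that many too. The dimension count shows that there are no others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
Take $t=mn$. The frontier runs along the bottom side and then up the right side. The map $(X,Y)\mapsto G_{mn}\cdot(V_0,M(Y))$ is an open embedding into $\cT$. Up to signs and the reversal of the last $m$ coordinates, $G_{mn}V_0$ is the graph of $X$. The conormal bundle of the manifold of rank $r$ matrices is
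\[
\mathrm{Con}_r=\{(X,Y)\;:\;\operatorname{rank}X=r,\ \ Y^TX=0,\ \ XY^T=0\}.
\]
It is irreducible of dimension $D$, and it lies in $\cN$ by \eqref{eq:blocks}. The critical points of \eqref{eq:opt} are the points of $\cL_{mn}\cap\mathrm{Con}_r$, and nondegeneracy means transversality.

For a general $X$ of rank $r$, the first $r$ columns are independent, and so are the first $r$ rows. Its graph thus lies in $B\cdot V_{w_r}$, where
\[
w_r\;=\;\texttt{)}^{\,r}\;\texttt{(}^{\,n-r}\;\texttt{)}^{\,m-r}\;\texttt{(}^{\,r}.
\]
Hence $\mathrm{Con}_r$ and $O_{w_r}$ have the same closure. By Lemma~\ref{lem:open}, this closure meets no other $O_w$. The rank of $X$ equals $n-\dim(V\cap\operatorname{span}(e_1,\ldots,e_n))$, so it is constant on $B$-orbits. We conclude that the critical points are the points of $\cL_{mn}\cap\cN$ with word $w_r$.

The words $w_0,\ldots,w_m$ are precisely those with no arc inside the first $n$ positions and no arc inside the last $m$ positions. So they are the words of the admissible tilings, and $r$ is the rank. Proposition~\ref{prop:induction}(b) now gives the bijection and the criterion for reality. The manifold $S_{w_r}^{mn}$ is open in the manifold of real rank $r$ matrices, which has dimension $r(m+n-r)$. By Proposition~\ref{prop:morse}, the signature of the Hessian is $|T|+\ell_+-\ell_-$. This proves \eqref{eq:index}.

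It remains to see that our count is the generic one. By Proposition~\ref{prop:induction}(a), the solutions of $y_l=\lambda_l(u_l-x_l)$ on the cone $W_{mn}$ stay bounded under small complex perturbations of $(\Lambda,U)$. They are therefore exactly the continuations of our transversal solutions, and each stays in its open orbit. The number of critical points is thus constant on an open set of parameters, so it equals $\gED(m,n,r)$.
\end{proof}

\section{Symmetric Matrices and Hankel Matrices}\label{sec:structured}

We now impose linear structure on $X$. We keep the weights $1/u^2$ and consider only positive data, so that $\sigma=1$ at every step.

\begin{theorem}\label{thm:sym}
Let $U$ be a symmetric $n\times n$ matrix whose entries $u_{11},u_{21},u_{22},u_{31},\ldots,u_{nn}$ are positive and steep. For every $r$, the critical points of $L$ on symmetric matrices of rank $r$ are real and nondegenerate, and their number is the generic ED degree.
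\end{theorem}

\begin{proof}
We carry out the construction above for the symplectic group. Let $m=n$ and $a^*=N+1-a$, and consider the alternating form $\langle e_a,e_b\rangle=(-1)^a\delta_{b,a^*}$. Let $\theta$ be the involution of $GL_N$ that fixes $Sp_N$. On the Lie algebra, $\theta(E_{ab})=-(-1)^{a+b}E_{b^*a^*}$. It acts on $\cT$ by $(V,M)\mapsto(V^\perp,\theta M)$. The fixed locus $\cT'$ is the cotangent bundle of the Lagrangian Grassmannian, of dimension $2D'=n(n+1)$. We write $B',B_+',\fb',\fr',\cN'$ for the $\theta$-fixed parts of $B,B_+,\fb,\fr,\cN$, and $Z'\subset\cT'$ for the scheme defined by $\fr'$.

One checks that $\theta(g_c(z))=g_{N-c}(z)$ and $\theta(M(Y))=M(Y^T)$. We start from the fiber of $\cT'$ over $V_0$, and we add the cells $(i,j)$ and $(j,i)$ together. So $c\le n$, and $g(z)$ now stands for $g_c(z)g_{N-c}(z)$ if $c<n$, and for $g_n(z)$ if $c=n$. This yields varieties $\cL_t'\subset\cT'$, described as before with $X$ and $Y$ symmetric.

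We use only words that have opposite letters in positions $a$ and $a^*$. Their arcs are either \emph{central}, of the form $(a,a^*)$, or they come in mirror pairs with one arc in each half. All arcs have odd length, so the point $p_w$ with all weights $1$ lies in $\cT'$. We call the points of $B_+'\cdot p_w$ \emph{positive}. Averaging over $\theta$ shows that the tangent space of $\cN'$ at $p_w$ is $\fb'\cdot p_w$. By \eqref{eq:tangent} for $Sp_N$, it has dimension $D'$. So Lemma~\ref{lem:open} holds for $\cN'$.

Moreover, a $\theta$-fixed point $h\cdot p_w$ with $h\in B_+$ is positive. Indeed, $s=h^{-1}\theta(h)\in B_+$ fixes $p_w$ and satisfies $\theta(s)=s^{-1}$. Its unique square root in $B_+$ is a polynomial in $s$, so it fixes $p_w$ as well, and $hs^{1/2}$ lies in $B_+'$.

We claim that all points of $\cL_t'\cap\cN'$ are transversal and positive. The compactness argument in Proposition~\ref{prop:induction} applies verbatim. It proves the analogue of part (a), and it reduces the claim to the study of \eqref{eq:kernel} near a positive transversal point $p$.

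\smallskip
\emph{Suppose first that $c$ and $c+1$ are not on two distinct central arcs.} We check the two ingredients of Lemma~\ref{lem:Z}. For the stabilizer we take $\xi+\theta(\xi)$, with $\xi$ as in the proof of that lemma. In cases I--III we form the diagonal matrix $\xi$ from whichever of $c$ and $c+1$ is not on a central arc. If $c=n$ then we are in case I or IV, and the curve $\gamma$ is already $\theta$-fixed. If $c<n$ then we replace $E_{c+1,c}$ by $E_{c+1,c}+\theta(E_{c+1,c})$ in case I, and the matrix $K$ that acts on $p_w$ by $K\theta(K)$ in cases II--IV. This gives a curve in $Z'$ with the same block as before.

We must show that $g(0)\cdot\gamma(\tau)$ is positive for $\tau>0$ in cases I--III. For $c=n$ this follows from Lemma~\ref{lem:Z}(a). If $c<n$ and no central arc is involved, we apply that lemma in the left half and take the mirror image in the right half. Two possibilities remain. In case I with $b=(c+1)^*$ we use the basis
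\[
v_c=e_{c+1}-\tfrac\alpha\tau e_a,\quad v_b=e_{b+1}-\tfrac\alpha{\tau^2}e_a,\quad v_{b+1}=-e_b-\tfrac1\tau e_c,\quad v_{a^*}=e_{a^*}-\tfrac1\tau v_{b+1},
\]
where $\alpha\in\{0,1\}$ and the last vector is omitted if $c$ is unmatched. In case II with $a=c^*$ we use
\[
v_c=e_{c+1},\quad v_b=e_b+\tfrac1\tau e_c,\quad v_{a-1}=e_a-\tfrac1\tau e_{b^*},\quad v_a=-e_{a-1}.
\]
As before, $v_{c+1}=-e_c$ and $v_i=e_i$ otherwise. In these bases the arc $(c,c+1)$ and its mirror image have weight $\tau$. The new central arc $(a,a^*)$ or $(b,b^*)$ has weight $\tau^{-2}$ or $\tau^2$. All weights are positive, so the proof of Proposition~\ref{prop:step} applies, and it yields only positive transversal points.

\smallskip
\emph{Suppose now that $(c,c^*)$ and $(c+1,(c+1)^*)$ are both arcs.} We abbreviate the positions $c<c+1<(c+1)^*<c^*$ by $1,2,3,4$. For $z=\pm1$, the matrix of $g(z)\cdot p_w$ sends $e_3$ to $-ze_1$ and $e_4$ to $e_1+ze_2$. We define two curves through $p_w$ by
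\[
\gamma_z(\tau)=g(z)^{-1}(1-z\tau E_{32})\,g(z)\cdot p_w,\qquad z=\pm1 .
\]
The matrix of $g(z)\cdot\gamma_z(\tau)$ acts by $e_2\mapsto-\tau e_1$, $e_3\mapsto-ze_1$ and $e_4\mapsto-\tau v_3$, where $v_3=e_3-(e_1+ze_2)/\tau$. The basis $e_1,e_2,v_3,e_4$ shows that this point is positive for $\tau>0$, with arcs $(1,2)$ and $(3,4)$. The curve $\gamma_z$ lies in $Z'$ and has the block $\tau\,(z,1)^T(1,-z)$.

Write $\left(\begin{smallmatrix}\delta&\tilde f\\ f&-\delta\end{smallmatrix}\right)$ for the block on $\Gamma=\cL_{t-1}'\cap Z'$. As in Proposition~\ref{prop:step}, the curves $\gamma_{\pm1}$ give two smooth real branches $h(\tau)\cdot\gamma_{\pm1}(\tau)$ of $\Gamma$ through $p$. On each of them $f$ is a local parameter with the sign of $\tau$, and $\delta=fC_\pm$ and $\tilde f=-fC_\pm^2$. Here $C_\pm=(h_3\pm h_1)/h_2$ are analytic functions of $f$ with $C_+(0)\ne C_-(0)$.

By transversality, $f$ and $\delta$ generate the maximal ideal of $\Gamma$ at $p$. So $\Gamma$ embeds in the $(f,\delta)$-plane. It satisfies $\delta^2+\tilde ff=0$, and this equation has multiplicity two because $\tilde f(p)=0$. Hence $\Gamma$ is the reduced union of the two branches, and $\tilde f=fC_+C_--\delta(C_++C_-)$ on $\Gamma$. Now \eqref{eq:kernel} becomes
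\[
\delta=fz,\qquad f\,(z-C_+)(z-C_-)=0,\qquad\text{where }z=u-u^2f .
\]
There are three solutions, all simple and real. The solution $f=0$ is an $x$-point, and it is treated as before. The other two have $f\sim\eps$, hence $\tau>0$, and their images are positive by \eqref{eq:commute}. This proves the claim.

\smallskip
The conormal bundle of the symmetric matrices of rank $r$ consists of the symmetric pairs $(X,Y)$ with $\operatorname{rank}X=r$ and $XY=0$. It has dimension $D'$ and lies in $\cN'$. So all critical points are real and nondegenerate. Their number is generic by the last paragraph of the proof of Theorem~\ref{thm:loops}.
\end{proof}

A Hankel matrix is determined by a vector $x=(x_0,\ldots,x_d)$. For $d\ge2r$, the Hankel matrices of rank at most $r$, in any format with more than $r$ rows and columns, form the cone over the $r$-th secant variety of the rational normal curve of degree $d$. By \cite[\S 4]{OSS}, its generic ED degree is
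\begin{equation}\label{eq:hankel}
N(d,r)\;=\;\text{the coefficient of }z^r\text{ in }\;\frac{(1+z)^{d+1-r}}{(1-2z)^{d-2r+1}} .
\end{equation}

\begin{theorem}\label{thm:hankel}
Let $u_0,\ldots,u_d$ be positive and steep. For every $r\le d/2$, the function $L_d=\sum_{i=0}^d(x_i/u_i-1)^2$ has $N(d,r)$ real nondegenerate critical points on the Hankel matrices of rank $r$.
\end{theorem}

\begin{proof}
Let $H_r$ be the manifold of real sequences $(x_i)_{i\ge0}$ such that $\sum x_iz^{-i-1}$ is a rational function whose denominator has degree exactly $r$ in lowest terms. By Kronecker's theorem, $(x_0,\ldots,x_{2r-1})$ identifies $H_r$ with the open subset of $\RR^{2r}$ where $\det(x_{i+j})_{0\le i,j<r}\ne0$. Truncation after $x_d$ thus embeds $H_r$ as an open subset of the real smooth locus of our variety. From \eqref{eq:hankel} we obtain
\[
N(d,r)=N(d-1,r)+3N(d-2,r-1),\qquad N(d,0)=N(2r-1,r)=1 .
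\]
By induction on $d$, we construct $N(d,r)$ nondegenerate critical points of $L_d$ on $H_r$ whenever $d\ge2r-1$, with the extra property that $x_d<u_d$ if $d\ge2r$. For $r=0$ we take the origin. For $d=2r-1$ we take $x=u$, whose Hankel determinant is nonzero by steepness.

Let $d\ge2r\ge2$ and $\eps=1/u_d$. On compact subsets of $H_r$ we have $L_d\to L_{d-1}+1$ in the $C^2$ topology. So the $N(d-1,r)$ critical points of $L_{d-1}$ persist. Their coordinate $x_d$ stays bounded, and hence $x_d<u_d$.

Next let $x^\circ\in H_{r-1}$ be one of the $N(d-2,r-1)$ critical points of $L_{d-2}$. Then $x^\circ_{d-2}<u_{d-2}$ by induction, and $c^\circ=u_{d-1}-x_{d-1}^\circ>0$ by steepness. We add a pole at $1/\zeta$ by setting
\[
x_i=v_i+c\,\zeta^{\,d-1-i}.
\]
For $v\in H_{r-1}$ near $x^\circ$, $c$ near $c^\circ$, and small $\zeta\ne0$, this is a chart of $H_r$. The function $L_{d-1}$ extends smoothly to $\zeta=0$. Its restriction to $\zeta=0$ has a nondegenerate critical point at $(x^\circ,c^\circ)$, and its $\zeta$-derivative there is $2c^\circ(x^\circ_{d-2}-u_{d-2})/u_{d-2}^2<0$. We replace $\zeta$ by the coordinate $\tau=1/x_d=\zeta/(c+\zeta v_d)$. The Morse lemma with a parameter gives $L_{d-1}=Q+\varphi(\tau)$, with $Q$ a nondegenerate quadratic form in the other coordinates and $\varphi'(0)<0$. The critical points of $L_d=L_{d-1}+(\eps/\tau-1)^2$ are given by
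\[
\tau^3\varphi'(\tau)+2\eps\tau-2\eps^2=0 .
\]
Like \eqref{eq:cubic}, this has three simple real roots, $\tau\sim\eps$ and $\tau\sim\pm\sqrt{-2\eps/\varphi'(0)}$. At each of them $\eps x_d-1=\tau^2\varphi'(\tau)/(2\eps)<0$, so $x_d<u_d$. For these points $x_d$ is unbounded, and $(x_0,\ldots,x_{d-2})$ converges to the truncation of $x^\circ$. Hence all the points constructed are distinct.
\end{proof}

\begin{example}
For $d=6$ and $r=1$ we obtain the rational normal sextic, with $N(6,1)=16$. The instance with unit weights in \cite[Example 1.3]{HS} has eight real critical points. For steep positive data and relative errors, all sixteen are real. Likewise, by Theorem~\ref{thm:sym}, all $13$ critical points on the Veronese surface can be real. \hfill$\diamondsuit$
\end{example}

\section{Lattice Paths, Square Ice and Local Minima}\label{sec:counts}

To count the local minima we need a known formula for lattice paths. Consider families of $r$ pairwise disjoint paths of cells in the $m\times n$ grid, with steps up and to the right, from the cells $(m,1),\ldots,(m,r)$ to the cells $(1,n),\ldots,(r,n)$. A \emph{corner} is a cell that a path enters from the left and leaves upwards. Let $\mathcal H(z)$ be the sum of $z^{\#\text{corners}}$ over all such families. This is the numerator of the Hilbert series of the variety of matrices of rank at most $r$. By a theorem of Conca and Herzog \cite{CH} (see also \cite[Theorems 6.8 and 6.9]{BC}),
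\begin{equation}\label{eq:CH}
\mathcal H(z)\;=\;z^{-\binom r2}\cdot\det\left(\sum_k\binom{m-i}{k}\binom{n-j}{k}z^k\right)_{1\le i,j\le r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $U$ positive and steep. Then every loop is even, so the statements about reality follow from Theorems~\ref{thm:loops}, \ref{thm:sym} and \ref{thm:hankel}.

By Proposition~\ref{prop:morse}, a critical point is a local minimum if and only if every $y$-tile is placed in case I or IV and every loop is labeled $+$. We must therefore count the tilings with final word $w_r$ whose $y$-tiles are all placed in case I or IV. In such a tiling, each step changes at most the letters at $c$ and $c+1$. So every edge of the grid carries a well-defined letter. Mark the vertical edges that carry an opening parenthesis and the horizontal edges that carry a closing one. The possibilities for a cell are these:
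\[
\begin{array}{l|ccccc}
\text{letters on left and top}&\texttt{)(}&\texttt{)(}&\texttt{((}&\texttt{))}&\texttt{()}\\
\text{tile}&y&x&x&x&x\text{ or }y\\
\text{marked edges}&\text{none}&\text{bottom, right}&\text{left, right}&\text{bottom, top}&\text{left, top}
\end{array}
\]
On the boundary, the marked edges are the bottom edges of the first $r$ columns and the right edges of the first $r$ rows. Hence the marked edges trace out one of the path families above. Conversely, a family determines all letters, and it determines all tiles except for a free choice at each corner. The number of local minima is thus $\mathcal H(2)$, which equals \eqref{eq:minima} by \eqref{eq:CH}.
\end{proof}

For square matrices, the total over all ranks has a compact description. It rests on the standard correspondence between loop configurations, square ice and alternating sign matrices; see \cite{Kup,ZJ}.

\begin{corollary}\label{cor:asm}
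The maximum, over all weights and data of size $n\times n$, of the number of real nondegenerate critical points in all ranks $0,\ldots,n$ together equals
\[
\sum_A2^{\#\{(i,j)\,:\,A_{ij}\ne0\}}\;=\;C\cdot\Bigl(\frac\pi2\Bigr)^{n^2}n^{1/12}\,\bigl(1+O(1/n)\bigr).
\]
Here $A$ runs over the $n\times n$ alternating sign matrices, and $C>0$ is a constant.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:loops}, the maximum is the number of admissible tilings with oriented loops. For $m=n$, the word $w_r$ shows that every path joins a vertical side to a horizontal side. Orient each path in that direction. Every cell then has two incoming and two outgoing edges, so we get a square ice configuration with domain wall boundary conditions. Conversely, such a configuration admits both tiles at a cell whose incoming edges are opposite, and exactly one tile at any other cell. The cells of the first kind are the nonzero entries of the associated alternating sign matrix. The sum is the six-vertex partition function with weights $a=b=1$ and $c=2$. The stated asymptotics for it are due to Bleher and Bothner \cite[Theorem 2]{BB}.
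\end{proof}

\begin{table}[ht]
\[
\begin{array}{l|cccccccc}
(n,r)&(2,1)&(3,1)&(3,2)&(4,1)&(4,2)&(4,3)&(5,1)&(5,2)\\ \hline
\text{real critical points}&6&39&39&284&1350&284&2205&55010\\
\text{local minima}&3&13&7&63&97&15&321&1791
\end{array}
\]
\caption{Rank $r$ approximation of a steep positive $n\times n$ matrix in relative error.\label{tab}}
\end{table}

The number $\mathcal H(2)$ is at least the degree $\mathcal H(1)$ of the determinantal variety, which counts the plane partitions in an $r\times(m-r)\times(n-r)$ box. For $m=n=2r$, this is exponential in $n^2$ by MacMahon's formula. Together with Corollary~\ref{cor:asm}, it follows that the largest possible number of nondegenerate local minima in that format is $2^{\Theta(n^2)}$. We do not know whether \eqref{eq:minima} is the exact maximum.

Table~\ref{tab} lists some small cases. The column $(3,1)$ is the problem \eqref{eq:33} with which we began: six unknowns and nine measurements can produce $39$ real critical points, and $13$ of them are local minima.

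\end{document}
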